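\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{cor}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\reals}{\mathbb R}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\ep}{\varepsilon}

\title{Approximation schemes for sorting by short rearrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every fixed $k$, we give a polynomial-time approximation scheme for sorting a permutation by block-moves of length at most $k$.
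For short swaps, the same algorithm has ratio $\frac32+\ep$.
For any finite set of local rearrangements containing the adjacent swap, we show that the sorting distance has a scaling limit and can be approximated within $\ep n^2$ in polynomial time.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
This paper is about sorting a permutation in nearly the fewest possible steps when each step rearranges a bounded number of consecutive letters.
The basic example, studied by Heath and Vergara~\cite{HVbounded,HVshort} as a model of genome rearrangement, is sorting by bounded block-moves: A step exchanges two adjacent blocks of total length at most~$k$.
For $k=2$, bubble sort is optimal, and with no bound on the length, the problem is NP-hard~\cite{BFR}.
For $k=3$ (``short block-moves''), the complexity is a long-standing open question.
(See, for example, \cite{CSS,MRV}.)
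In that case, the approximation ratio has been lowered from $\frac43$ in \cite{HVshort} to $\frac{14}{11}$ in \cite{JZ} and to $\frac54$ in \cite{JFZ}, and ratios near $1$ are known for permutations with many inversions~\cite{JZZ}.
For larger $k$, the ratios known to us grow with~$k$ \cite{MLD}.

We show that, for every $k$, every ratio greater than $1$ can be achieved in polynomial time on all permutations (Corollary~\ref{ptas}).
The algorithm applies to any finite set of local rearrangements that includes the adjacent swap, with a ratio that can be read off from the set (Theorem~\ref{main}).
It lowers the ratio for short swaps from $2$ \cite{HVswaps} to $\frac32+\ep$.
It also lowers the ratios for signed short reversals and signed short operations from $5$ and $3$ \cite{GLD} to $\frac32+\ep$.

Our second result treats all such sets of rearrangements equally well, at the price of an additive error.
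We show that a permutation of $n$ letters can be sorted in polynomial time with at most $\ep n^2$ more moves than the optimum (Theorem~\ref{additive}).
This gives ratio $1+\ep$ on almost all permutations.
The proof also shows that the maximum and the mean of the sorting distance, divided by $n^2$, converge.
We do not determine the complexity of exact sorting by short block-moves, and for short swaps we do not obtain ratio $1+\ep$ on all inputs.

To prove the first result, we cut the positions at every gap that an optimal solution uses only a few times.
The moves across these gaps are found by dynamic programming, and the remaining moves are accounted for by counting inversions.
The states of the dynamic program are crossing sequences in the sense of Hennie~\cite{Hennie}, and the threshold is chosen by averaging, as in Baker's method~\cite{Baker}.
To prove the second result, we pass to a continuous limit of solutions and cut the limit into pieces that can be imitated by periodic words.
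This argument is modeled on the blow-up and cut-off methods of the calculus of variations.
(See, for example, \cite{FM}.)

\section{Moves and inversions}\label{moves sec}
In this section, we define the sorting problems and give an algorithm that is efficient when the number of inversions is much larger than the number of letters.

\subsection{Move sets}
A word of length $n$ has \newword{positions} $1,\ldots,n$ and \newword{gaps} $1,\ldots,n-1$, with gap $x$ lying between positions $x$ and $x+1$.
A \newword{pattern} of length $r\ge2$ is a permutation of $\{1,\ldots,r\}$.
A \newword{move set} is a finite set of patterns containing the \newword{adjacent swap} $21$.
We fix a move set and write $k$ for the greatest length of its patterns.
All constants may depend on the move set.

A \newword{move} rearranges a \newword{window} of consecutive positions according to one of the patterns.
Since moves act on positions, a sequence of moves can be applied to any word of the appropriate length.
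A move \newword{straddles} gap $x$ if its window contains both $x$ and $x+1$.
We write $d(u,v)$ for the fewest moves taking a word $u$ to a rearrangement $v$ of $u$, and $d(\pi)$ for the fewest moves that sort a permutation $\pi$.
The number of inversions of a word $w$ is $\inv(w)$.

Two numbers are attached to the move set.
Let $\lambda$ be the greatest number of inversions of one of its patterns.
Let $\kappa$ be the greatest product $ab$ such that one of its patterns takes the binary word $1^a0^b$ to $0^b1^a$.
Then $1\le\kappa\le\lambda$.

\begin{example}\label{sets}
The \newword{block-moves of length at most $k$} exchange two adjacent blocks of total length at most $k$.
They have $\lambda=\kappa=\lfloor k^2/4\rfloor$.
The \newword{short swaps} are the patterns $21$ and $321$.
They have $\lambda=3$ and $\kappa=2$.
More generally, swaps of two letters at distance at most $r$ have $\lambda=2r-1$ and $\kappa=r$, while reversals of length at most $k$ have $\lambda=\binom k2$ and $\kappa=\lfloor k^2/4\rfloor$.
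In all of these examples, $\lambda/\kappa<2$.
\end{example}

\subsection{Sorting in batches}
We show that inversions can be removed at a rate of almost $\kappa$ per move, apart from an overhead that is linear in $n$.

\begin{proposition}\label{batch}
There is a constant $C_0$ with the following property.
Given an integer $s\ge1$ and a word $w$ of $n$ distinct integers, one can find in polynomial time a sequence of at most
\[\Bigl(\frac1\kappa+\frac{C_0}s\Bigr)\inv(w)+C_0s^2n\]
moves that sorts $w$.
\end{proposition}

The proposition rests on a lemma, whose proof uses the familiar device of exchanging the identities of two letters at a moment when they meet.

\begin{lemma}\label{exchange}
Adjacent blocks of lengths $s$ and $s'$ can be exchanged, preserving the order within each block, by $ss'/\kappa+O(s+s')$ moves that can be found in polynomial time.
\end{lemma}
\begin{proof}
We may take the letters to be distinct.
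Color the left block $1$ and the right block~$0$, and choose a pattern taking $1^a0^b$ to $0^b1^a$ with $ab=\kappa$.
Starting where the blocks meet, mark off $\lfloor s/a\rfloor$ runs $1^a$ and $\lfloor s'/b\rfloor$ runs $0^b$.
Pass each run $1^a$ across each run $0^b$ with one move.
At most $k(s+s')$ pairs still have a $1$ before a $0$, and we remove these by adjacent swaps.
The colors are now correct, but the order within a block may not be.

If a block is out of order, let $x$ be the first of its letters, in the original order, that is not in its correct place, and let $y$ be the letter in that place.
Then $x$ preceded $y$ at the start and follows $y$ at the end, so some move has both letters in its window.
Immediately after that move, insert at most $2k$ adjacent swaps whose net effect is to exchange $x$ and $y$.
The later moves act on positions, so the only change in the final word is that $x$ and $y$ are exchanged.
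After at most $s+s'$ such repairs, every letter is in place.
\end{proof}

The following proof is an insertion sort in which letters wait in buffers, much as in Arge's buffer trees~\cite{Arge}.

\begin{proof}[Proof of Proposition~\ref{batch}]
We maintain a factorization $B_0G_1B_1\cdots G_rB_r$ of the current word into \newword{groups} $G_i$ and possibly empty \newword{buffers} $B_i$.
Each group satisfies $s\le|G_i|<2s$, and each of its letters is greater than every letter to the left of the group.
Initially, $r=0$ and $B_0=w$.
As long as some buffer is nonempty, let $B_i$ be the rightmost nonempty buffer and let $X$ consist of its first $\min(s,|B_i|)$ letters.

\smallskip

\noindent\textbf{Case 1.}
$i=0$.
If $|X|=s$, declare $X$ to be a new group, followed by the rest of $B_0$ as its buffer.
If $|X|<s$, stop.

\smallskip

\noindent\textbf{Case 2.}
$i\ge1$, $|X|=s$, and every letter of $X$ is less than every letter of $G_i$.
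Exchange $G_i$ and $X$ by Lemma~\ref{exchange}, and let $X$ join $B_{i-1}$.
This removes $s|G_i|$ inversions and uses at most $(1/\kappa+O(1/s))\,s|G_i|$ moves.

\smallskip

\noindent\textbf{Case 3.}
Otherwise, sort $G_iX$ by $O(s^2)$ adjacent swaps.
The letters less than the old minimum of $G_i$ join $B_{i-1}$.
The others number at least $s$ and fewer than~$3s$.
Make them into one group, or into two groups separated by an empty buffer.

\smallskip

Each case preserves the conditions on the factorization, and no case increases the number of inversions.
Thus Case~2 uses at most $(1/\kappa+O(1/s))\inv(w)$ moves in total.
A step of Case~3 either increases the number of letters in groups, or else has $|X|<s$ and empties $B_i$, after which no step involves $G_i$ again.
Thus Case~3 occurs at most $2n$ times.
When the process ends, $|B_0|<s$ and the other buffers are empty.
We finish by sorting $B_0$ and each group, using $O(sn)$ adjacent swaps.
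\end{proof}

\section{The approximation scheme}\label{scheme sec}
In this section, we prove the following theorem and extend it to signed permutations.

\begin{theorem}\label{main}
For every move set, there is an algorithm that, given $\ep\in(0,1)$ and a permutation $\pi$ of $n\ge2$ letters, sorts $\pi$ with at most $(\lambda/\kappa+\ep)\,d(\pi)$ moves.
Its running time is $n^{2^{O(1/\ep)}}$.
\end{theorem}

The values in Example~\ref{sets} give the following corollary.

\begin{cor}\label{ptas}
For every $k\ge2$, sorting by block-moves of length at most $k$ has a polynomial-time approximation scheme.
Sorting by short swaps can be approximated in polynomial time within any ratio greater than $\frac32$.
\end{cor}

\subsection{Plans}
An \newword{event} is a move together with a list of distinct letters from $\{1,\ldots,n\}$, one for each position of its window.
We think of these as the letters in the window before the move, so the event also determines the letters in the window after the move.
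Given an interval $Z$ of positions, the event \newword{withdraws} from $Z$ those of its letters that lie in $Z$ before the move, and \newword{deposits} in $Z$ those that lie in $Z$ after the move.

A \newword{plan of width $A$} for $\pi$ consists of a partition of the positions into intervals, called \newword{bags}, and a sequence of events.
The gaps between consecutive bags are \newword{cuts}.
There are two requirements.
\begin{enumerate}[\quad\rm(i)]
\item
Every event straddles a cut, and every cut is straddled by at most $A$ events.
\item
For each bag $Z$, start with the multiset of letters of $\pi$ in the positions of~$Z$, and make the withdrawals and deposits of the events in order.
Every letter must be present when it is withdrawn, and the final multiset must be $Z$ itself.
\end{enumerate}
Thus a plan records which letters are in each bag, but not their order.
An event whose window meets a bag straddles one of the two ends of the bag, so at most $2A$ events meet any one bag.

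Call a bag \newword{large} if it has at least two positions, and write $\pi|_Z$ for the subword of $\pi$ in the positions of $Z$.
Fix an integer $s\ge1$, and set $\rho=1/\kappa+C_0/s$ and $C_1=2k(2+C_0)+C_0$.
The \newword{price} of a plan of width $A$ is
\begin{equation}\label{price}
(\text{the number of events})+\sum_{Z\text{ large}}\bigl(\rho\inv(\pi|_Z)+C_1A|Z|\bigr).
\end{equation}

Theorem~\ref{main} is a consequence of three propositions, proved in Sections~\ref{run sec}, \ref{cheap sec}, and~\ref{find sec}.

\begin{proposition}\label{run}
From a plan of width $A\ge s^2$ and price $p$, one can find in polynomial time a sequence of at most $p$ moves that sorts $\pi$.
\end{proposition}

\begin{proposition}\label{cheap}
For some integer $A$ with $s^2\le A\le s^2e^s$, there is a plan of width $A$ and price at most $(\lambda/\kappa+O(1/s))\,d(\pi)$.
\end{proposition}

\begin{proposition}\label{find}
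A plan of width $A$ with least price can be found in time~$n^{O(A)}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}, given Propositions~\ref{run}, \ref{cheap}, and~\ref{find}]
Take $s=O(1/\ep)$ large enough that the error term in Proposition~\ref{cheap} is at most $\ep$.
Find a plan of least price for each width between $s^2$ and $s^2e^s$, and apply Proposition~\ref{run} to the cheapest of these plans.
\end{proof}

\subsection{Proof of Proposition~\ref{run}}\label{run sec}
We carry out the events in order, keeping the contents of each bag as described in (ii).
Before an event, in each large bag $Z$ that meets its window, use adjacent swaps to bring the letters to be withdrawn to their required positions, without changing the relative order of the other letters of the bag.
At most $k$ letters are withdrawn, so at most $k|Z|$ swaps are needed.
A bag with one position needs no preparation.
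Then make the move.

After the last event, every bag holds the correct letters.
At most $2kA$ of the letters in a large bag $Z$ have been deposited there by events.
The others have been in $Z$ from the start and are in their original order.
Thus the bag has at most $\inv(\pi|_Z)+2kA|Z|$ inversions.
Sort it by Proposition~\ref{batch}.
Apart from the events, the number of moves made in $Z$ is at most
\[2kA|Z|+\rho\bigl(\inv(\pi|_Z)+2kA|Z|\bigr)+C_0s^2|Z|.\]
Since $\rho\le1+C_0$ and $s^2\le A$, this is at most the term for $Z$ in \eqref{price}.
\qed

\subsection{Proof of Proposition~\ref{cheap}}\label{cheap sec}
Fix a sequence of $N=d(\pi)$ moves that sorts~$\pi$.
Let $b(A)$ be the number of gaps that are straddled by more than $A$ of these moves.
Each move straddles fewer than $k$ gaps, so $\sum_{A\ge1}b(A)\le kN$.
The sum of $1/A$ over the integers $A$ with $s^2\le A\le s^2e^s$ is at least $s$.
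Therefore one of these integers satisfies
\begin{equation}\label{few busy}
A\,b(A)\le kN/s.
\end{equation}

Let the cuts be all of the gaps straddled by at most $A$ moves.
Let the events be the moves that straddle a cut, together with the letters that they act on.
Every other move has its window inside a large bag and does not change the contents of any bag.
Thus we have a plan of width $A$.
A large bag $Z$ has $|Z|-1\ge|Z|/2$ interior gaps, none of which is a cut, so the large bags have total size at most $2b(A)$.

Let $N_Z$ be the number of moves inside a large bag $Z$.
At most $2kA$ letters are ever withdrawn from $Z$.
If two letters form an inversion of $\pi|_Z$ and neither is ever withdrawn, then their order is reversed by a move inside $Z$.
A move reverses the order of at most $\lambda$ pairs, so
\[\inv(\pi|_Z)\le\lambda N_Z+2kA|Z|.\]
The number of events is $N-\sum_ZN_Z$, and $\rho\lambda\ge1$.
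Thus the price is at most
\[\rho\lambda N+(2k\rho+C_1)\cdot2A\,b(A).\]
By \eqref{few busy}, this is at most $(\lambda/\kappa+O(1/s))N$.
\qed

\subsection{Proof of Proposition~\ref{find}}\label{find sec}
We construct an acyclic directed graph.
Its vertices are the pairs $(x,E)$, where $0\le x\le n$ and $E$ is a sequence of at most $A$ events straddling gap $x$.
When $x$ is $0$ or $n$, the sequence $E$ is empty.
For $x<y$, there is an arc from $(x,E)$ to $(y,F)$ for each sequence $S$ of events such that
\begin{itemize}
\item every event of $S$ straddles $x$ or $y$,
\item the events of $S$ straddling $x$ form $E$ and those straddling $y$ form $F$, and
\item $S$ satisfies (ii) for the interval $Z=\{x+1,\ldots,y\}$.
\end{itemize}
The weight of the arc is the number of events of $S$ not straddling $x$, plus the term for $Z$ in \eqref{price} if $|Z|\ge2$.
There are $O(n^{k+1})$ possible events, so the graph can be constructed in time $n^{O(A)}$.

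A plan gives a path from $(0,\emptyset)$ to $(n,\emptyset)$ by taking, for each bag, the sequence of events that meet it.
Each event is counted at the leftmost bag that it meets, so the weight of the path is the price of the plan.

Conversely, given a path, we merge the sequences on its arcs from left to right.
Suppose the sequences before the vertex $(x,E)$ have been merged into one sequence, in which the events straddling $x$ form $E$.
The sequence $S$ on the next arc also contains $E$ as a subsequence.
Identify the two copies of $E$ and interleave the remaining events in any way that respects both orders.
The old events outside $E$ lie to the left of gap $x$, and the new events outside $E$ lie to the right of it.
Thus the events meeting the new bag form exactly $S$, and the events meeting each earlier bag are unchanged.
In particular, the events straddling the next cut form the required sequence.
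In the end, we have a plan whose price is the weight of the path.
A path of least weight therefore gives a plan of least price.
\qed

\subsection{Signed permutations}
In a signed permutation, each letter carries a sign, and sorting includes making every sign positive.
A \newword{signed pattern} permutes a window of length $r\ge1$ and changes the signs in specified positions.
A \newword{signed move set} is a finite set of signed patterns that contains the sign change of a single letter and a pattern of length $2$ that exchanges its letters.
We define $\lambda$ and $\kappa$ by ignoring signs.

\begin{theorem}\label{signed}
Theorem~\ref{main} holds for signed move sets and signed permutations.
\end{theorem}
\begin{proof}
Let events record signs, but ignore signs in (ii).
For each bag with one position, add $1$ to the price whenever the sign of its letter, as given initially or as last deposited, differs from the sign required at the next withdrawal or at the end.

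In the proof of Proposition~\ref{run}, these charges pay for the sign changes in such bags.
A large bag $Z$ needs at most $k$ sign changes before each event and $|Z|$ at the end, and we pay for these by increasing $C_1$ by $2k+1$.
In the proof of Proposition~\ref{cheap}, the new charges correspond to distinct one-letter moves of the optimal solution that are neither events nor inside large bags, so the bound on the price still holds.
In the proof of Proposition~\ref{find}, the new charges for a bag are determined by $\pi$ and $S$, and we add them to the weight of the arc.
\end{proof}

The signed short reversals of \cite{GLD} are the signed reversals of length at most $3$, and the signed short operations are these together with the short block-moves.
Both sets have $\lambda=3$ and $\kappa=2$, so Theorem~\ref{signed} gives ratio $\frac32+\ep$ for both.

\section{The scaling limit}\label{limit sec}
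When $\kappa<\lambda$, counting inversions need not determine the distance, even to first order.
In this section, we define the first-order term abstractly and use it to obtain an additive approximation.
We return to unsigned move sets.

\subsection{Paths and lenses}
Fix $q\ge2$ and consider words in the \newword{colors} $1,\ldots,q$.
From now on, $C$ denotes a constant that depends only on $q$ and the move set and that may change from line to line.
Let $\Sigma\subset\reals^q$ be the convex hull of the standard basis vectors $e_1,\ldots,e_q$.
A \newword{path} is a Lipschitz map from an interval to $\reals^q$ whose derivative lies in $\Sigma$ almost everywhere.
Every path is $1$-Lipschitz for the Euclidean norm.

A \newword{lens} of \newword{width} $\ell$ is a pair $(\alpha,\beta)$ of paths on the same interval of length $\ell$ that agree at both endpoints.
We consider lenses up to translation, so we may take the interval to be $[0,\ell]$ and $\alpha(0)=0$.
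The lenses of width $1$ then form a compact space under the supremum distance.

A word $u$ of length $m$ defines a path $h_u$ on $[0,\ell]$, starting at $0$ and having derivative $e_{u_i}$ on the $i$th of $m$ equal subintervals.
We say that $u$ is \newword{$\delta$-close} to $\alpha$ if $\sup|h_u-\alpha|\le\delta\ell$.
Fix a lens and $\delta>0$.
For all large $m$, we can construct in polynomial time two words of length $m$ that are rearrangements of each other and are $\delta$-close to the two paths.
(Cut the interval into a fixed number of short pieces and round rational approximations of the increments.)

\begin{lemma}\label{crude}
If $v$ is a rearrangement of a word $u$ of length $m$, then one can find in polynomial time at most $C(m/\ell)^2\int|h_u-h_v|$ adjacent swaps taking $u$ to $v$.
\end{lemma}
\begin{proof}
By scaling, take $\ell=m$.
Send the $i$th occurrence of each color in $u$ to its $i$th occurrence in $v$.
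The number of letters of a given color that cross gap $x$ is the absolute value of the corresponding coordinate of $h_u(x)-h_v(x)$.
Thus the total displacement is at most $C\int|h_u-h_v|$.
By an inequality of Diaconis and Graham~\cite{DG}, every permutation $\sigma$ satisfies $\inv(\sigma)\le\sum_i|\sigma(i)-i|$.
\end{proof}

\begin{lemma}\label{transfer}
Suppose $N$ given moves take $u$ to $v$, and $u'$ is a word of the same length $m$ that is $\delta$-close to $h_u$.
Then one can find in polynomial time at most $N+C\delta m^2$ moves taking $u'$ to a word that is $C\delta$-close to $h_v$.
\end{lemma}
\begin{proof}
Change the colors of at most $C\delta m$ letters of $u$ to obtain a rearrangement $u''$ of $u'$.
Take $u'$ to $u''$ by Lemma~\ref{crude}, and then apply the given moves.
The result differs from $v$ in at most $C\delta m$ positions.
\end{proof}

\subsection{Two limiting costs}
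A \newword{$\delta$-solution} of a lens $(\alpha,\beta)$ of width $\ell$, with \newword{size}~$m$ and \newword{cost} $c$, is a word of length $m$ that is $\delta$-close to $\alpha$, together with at most $c(m/\ell)^2$ moves taking it to a word that is $\delta$-close to $\beta$.

Let $f(\alpha,\beta)$ be the infimum of those $c$ such that, for every $\delta>0$, there are $\delta$-solutions of cost $c$ and arbitrarily large size.
Let $g(\alpha,\beta)$ be the infimum of those $c$ such that, for every $\delta>0$, some algorithm finds a $\delta$-solution of cost $c$ and size $m$, for all sufficiently large $m$, in time polynomial in $m$.

\begin{lemma}\label{props}
The functions $f$ and $g$ have the following properties.
\begin{enumerate}[\quad\rm\bf1.]
\item\label{dilate}
Dilating a lens by a factor $r$ multiplies $f$ and $g$ by $r^2$.
\item\label{bound}
$f(\alpha,\beta)\le g(\alpha,\beta)\le C\int|\alpha-\beta|$.
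\item\label{lip}
Both functions are Lipschitz on the space of lenses of width $1$.
\item\label{tri}
$g(\alpha,\gamma)\le g(\alpha,\beta)+g(\beta,\gamma)$.
The inequality remains true if $g$ is replaced by $f$ on the left side and in either one of the terms on the right side.
\item\label{prolong}
Prolonging both paths by a common initial path and a common final path does not increase $f$ or $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assertion~\ref{dilate} holds by definition, and Assertion~\ref{bound} follows from Lemma~\ref{crude}.
For Assertion~\ref{lip}, take a $\delta$-solution of one lens, and two words of the same size that are rearrangements of each other and are $\delta$-close to the paths of a second lens at distance $r\ge\delta$.
Lemmas~\ref{transfer} and~\ref{crude} connect these words at an additional cost of at most $Cr$.
For Assertion~\ref{tri}, join $\delta$-solutions of equal size by Lemma~\ref{transfer}.
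Equal sizes are available because $g$ supplies all large sizes.
For Assertion~\ref{prolong}, attach a prefix and a suffix that are never moved.
\end{proof}

The following theorem is proved in Section~\ref{proof sec}.

\begin{theorem}\label{f=g}
For every lens, $f=g$.
\end{theorem}

\subsection{Additive approximation}
We now deduce the second main result.

\begin{theorem}\label{additive}
For every move set and every $\ep>0$, there is a polynomial-time algorithm that sorts each permutation $\pi$ of $n$ letters with at most $d(\pi)+\ep n^2$ moves.
\end{theorem}
\begin{proof}
Take $q\ge\max(2,1/\ep)$ and give the letter $i$ the color $\lceil qi/n\rceil$.
Let $u$ be the word of colors of $\pi$, let $v$ be its increasing rearrangement, and let $L_\pi$ be the lens $(h_u,h_v)$ of width $1$.
Then $d(u,v)\le d(\pi)$.
At most $n^2/(2q)$ pairs of letters share a color, so any sequence of moves from $u$ to $v$ can be completed to a sorting of $\pi$ by at most $n^2/(2q)$ adjacent swaps.

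Fix $\delta>0$.
For all large $n$ and all $\pi$, we have
\begin{equation}\label{lower}
d(u,v)\ge(f(L_\pi)-\delta)n^2.
\end{equation}
Otherwise, a sequence of counterexamples would have lenses converging to a lens~$L$, and the continuity and the definition of $f$ would give $f(L)\le f(L)-\delta/2$.

Now choose a finite set of lenses of width $1$ that comes within $\delta$ of every lens of width $1$.
For each lens $L$ in the set, Theorem~\ref{f=g} provides an algorithm that finds $\delta$-solutions of cost $f(L)+\delta$.
Run all of these algorithms at size $n$, convert each output to a sequence of moves from $u$ to $v$ by Lemmas~\ref{transfer} and~\ref{crude}, and keep the shortest sequence.
One of the lenses is within $\delta$ of $L_\pi$, so for large $n$ this sequence has at most $(f(L_\pi)+C\delta)n^2$ moves.
By \eqref{lower}, we have sorted $\pi$ with at most $d(\pi)+(C\delta+\ep/2)n^2$ moves, and we take $\delta$ so that $C\delta\le\ep/2$.
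The finitely many smaller values of $n$ are handled by exhaustive search.
\end{proof}

Since $d(\pi)\ge\inv(\pi)/\lambda$, the theorem gives every ratio greater than $1$ on the permutations with at least $\gamma n^2$ inversions, for any fixed $\gamma>0$.
For $\gamma<\frac14$, the proportion of such permutations tends to $1$.

\begin{cor}\label{diam}
For every move set, the maximum and the mean of $d(\pi)/n^2$ over permutations of $n$ letters both converge as $n\to\infty$.
\end{cor}
\begin{proof}
The proof of Theorem~\ref{additive} shows that $d(\pi)/n^2$ is within $1/(2q)+o(1)$ of $f(L_\pi)$, uniformly in $\pi$.
The paths $h_v$ converge to a fixed path $\beta$, and every lens $(\alpha,\beta)$ is a limit of lenses $L_\pi$, one for each $n$.
Thus the maximum of $f(L_\pi)$ converges.
For a uniformly random $\pi$, the path $h_u$ converges in probability to a straight line, so the mean of $f(L_\pi)$ also converges.
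Finally, $q$ is arbitrary.
\end{proof}

\begin{remark}\label{nonuniform}
Unlike Theorem~\ref{main}, Theorem~\ref{additive} is not effective in $\ep$.
The algorithm for a given $\ep$ contains a finite table of sequences of moves.
We prove that a suitable table exists, but we give no bound on its size.
\end{remark}

\section{Equality of the two costs}\label{proof sec}
In this section, we prove Theorem~\ref{f=g}.
We treat planar lenses first, and then reduce the general case to that one.

\subsection{Flat lenses}
A \newword{direction} is a nonzero vector in $\reals^q$ whose coordinates sum to zero.
A lens $(\alpha,\beta)$ is \newword{flat} if there is a direction $V$ such that $\beta-\alpha$ takes values in the ray $\reals_{\ge0}V$ and the orthogonal projection of $\alpha$ to $V^\perp$ is an affine function.

\begin{proposition}\label{flat}
For every flat lens, $f=g$.
\end{proposition}
\begin{proof}
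The derivatives of $\alpha$ and $\beta$ lie on one line parallel to $V$.
The line meets $\Sigma$ in a segment with endpoints $a$ and $b$, where $b-a\in\reals_{\ge0}V$.
If $a=b$, then $\alpha=\beta$ and $f=g=0$.
Otherwise, use $a$ and $b$ as horizontal and vertical unit vectors in the plane that they span.
Then $\alpha$ and $\beta$ are monotone curves, with $\beta$ above $\alpha$.
Let $S$ be the area between them.
Let $Q$ be the lens formed by the lower and upper boundary paths of the unit square, and set $F=f(Q)$.

We first show that $g(Q)=F$.
Given $c>F$ and $\delta>0$, take a $\delta$-solution of $Q$ with cost $c$ and large size.
Appending a letter if necessary, let the size be $2m$.
Choose words $X$ and $Y$ of length $m$ that are $\delta$-close to straight paths with derivatives $a$ and $b$.
By Lemmas~\ref{transfer} and~\ref{crude}, some $N\le(c+C\delta)m^2$ moves take $XY$ to $YX$.
Repeating these moves $j^2$ times in suitable windows takes $X^jY^j$ to $Y^jX^j$.
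This gives $C\delta$-solutions of cost $c+C\delta$ in all sizes $2mj$, in polynomial time.
We reach the other large sizes by appending fewer than $2m$ letters.
Thus $g(Q)=F$.

Next, approximate $\alpha$ and $\beta$ by two staircases with common endpoints on a fine square grid, one above the other.
We can pass from the lower staircase to the upper one across one square at a time.
By Lemma~\ref{props}, each square contributes at most $F$ times its area to $g$.
Letting the mesh tend to zero, we obtain $g(\alpha,\beta)\le FS$.

Finally, prolong $\alpha$ and $\beta$ by a common path so that they end at a point $(r,r)$.
Call the results $\bar\alpha$ and $\bar\beta$, and let $(\alpha_0,\beta_0)$ be the dilation of $Q$ by $r$.
Applying the previous paragraph to $(\alpha_0,\bar\alpha)$ and $(\bar\beta,\beta_0)$, we see that
\[Fr^2=f(\alpha_0,\beta_0)\le g(\alpha_0,\bar\alpha)+f(\alpha,\beta)+g(\bar\beta,\beta_0)\le F(r^2-S)+f(\alpha,\beta).\]
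Thus $f(\alpha,\beta)\ge FS\ge g(\alpha,\beta)$.
\end{proof}

\subsection{A limit of solutions}\label{surface sec}
Fix a lens $(\alpha,\beta)$ of width $1$, a number $c>f(\alpha,\beta)$, and an integer $p>k$.
Take a sequence of $\delta$-solutions of cost $c$ with $\delta\to0$ and sizes $m\to\infty$.

We begin by making every color available everywhere.
In each solution, choose a residue class of gaps modulo $p$ that is straddled by at most a fraction $k/p$ of the moves.
Insert the word $12\cdots q$ into each of these gaps, and attach $\lceil m/p\rceil$ copies of it at each end.
Replace each move that straddled one of these gaps by at most $C$ adjacent swaps that have the same effect on the old letters and return the inserted letters to their places.
The number of moves is now at most $Tm^2$, where $T=(1+C/p)c$, and the initial and final paths have changed by at most $C/p+o(1)$.
Every $p+q$ consecutive letters now include every color, apart from a disturbance in one bounded window while a replaced move is in progress.
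From here on, $m$ denotes the new length.

For $0\le t\le T$, let $h_m(\cdot,t)$ be the path on $[0,1]$ of the word obtained after $\lfloor tm^2\rfloor$ moves, or of the final word if there are fewer moves.
Let $\mu_m$ be the measure on $[0,1]\times[0,T]$ that has mass $m^{-2}$ at $(x/m,i/m^2)$ when the window of the $i$th move starts at position $x$.
A move changes the path by at most $Cm^{-2}$ in $L^1$, and the paths are $1$-Lipschitz.
Thus, along a subsequence, $h_m$ converges uniformly to a continuous map $h$, and $\mu_m$ converges weakly to a measure $\mu$.
These limits have the following properties.
\begin{itemize}
\item
Each $h(\cdot,t)$ is a path, and every coordinate of its derivative is at least $\eta=1/(p+q)$.
\item
The lens $(h(\cdot,0),h(\cdot,T))$ is within $C/p$ of $(\alpha,\beta)$.
\item
$\mu([0,1]\times[t,t'])\le t'-t$, and $\mu$ vanishes near $x=0$ and near $x=1$.
\item
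There is a Borel function $\phi$, with $|\phi|\le C$ and with coordinates summing to zero, such that for all Borel sets $J\subseteq[0,1]$ and all $t\le t'$,
\begin{equation}\label{velocity}
\int_J\bigl(h(x,t')-h(x,t)\bigr)\,dx=\int_{J\times[t,t']}\phi\,d\mu.
\end{equation}
\end{itemize}
To obtain the last property, place at each atom of $\mu_m$ the integral of the change in the path caused by that move.
The resulting vector measures are dominated by $C\mu_m$, so a subsequence converges to a measure $\phi\mu$.
Since $\mu$ gives no mass to horizontal lines, testing against continuous functions of $x$ yields \eqref{velocity}.

We will twice use the following elementary fact.
\begin{equation}\label{sup}
\parbox{0.82\textwidth}{If a nonnegative $2$-Lipschitz function on an interval of length $R$ has integral at most $\sigma R^2$, with $\sigma\le1$, then it is at most $2\sqrt\sigma R$ everywhere.}
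\end{equation}

\subsection{Cells}
Fix $\theta\in(0,\frac16)$ and a number $\omega\in(0,1)$ to be specified shortly.
Given an \newword{offset} $\xi\in[0,1]$ and a \newword{scale} $R$ that is a negative power of $2$, the \newword{strips} are the intervals $[\xi+jR,\xi+(j+1)R)$, for integers $j$, that lie in $[0,1]$.
We only use scales so small that all of $\mu$ lies above the strips.
For each strip $J$, cut $J\times[0,T]$ into \newword{cells} $J\times[t,t']$ of $\mu$-mass $\omega R^2$, except that the last cell may have smaller mass.
The number of cells is at most $(T/\omega+1)R^{-2}$.

By \eqref{velocity} and \eqref{sup}, we can choose $\omega$, independently of $\xi$ and $R$, so that
\begin{equation}\label{slow}
|h(x,s)-h(x,s')|\le\eta\theta R\quad\text{whenever $(x,s)$ and $(x,s')$ lie in one cell.}
\end{equation}

Let $P=J\times[t,t']$ be a cell.
Write $\|P\|$ for $\int_J|h(x,t')-h(x,t)|\,dx$, so that $\|P\|\le C\mu(P)$.
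The cell is \newword{$\ep$-flat} if there is a direction $V$ such that, on $J$, the difference $h(\cdot,t')-h(\cdot,t)$ stays within $\ep R$ of $\reals_{\ge0}V$ and the projection of $h(\cdot,t)$ to $V^\perp$ stays within $\ep R$ of an affine function.

Let $\psi$ be the function on $J$ that is $0$ at both ends, is $1$ at distance at least $\theta R$ from the ends, and is linear in between.
For $t\le s\le t'$, define
\[H_s=\psi\,h(\cdot,t)+(1-\psi)\,h(\cdot,s)\quad\text{on }J.\]
The derivative of $H_s$ is a vector in $\Sigma$ with all coordinates at least $\eta$, plus the term $\psi'\cdot(h(\cdot,t)-h(\cdot,s))$.
That term has coordinate sum zero, and it has norm at most $\eta$ by \eqref{slow}.
Thus $H_s$ is a path, and $L_P=(H_{t'},h(\cdot,t'))$ is a lens on the closure of~$J$.
By Lemma~\ref{props}, $g(L_P)\le C\|P\|$.

The \newword{margin} $M$ is the set of points $(x,t)$ such that $x$ lies in a strip and is at distance at most $3\theta R$ from an end of that strip.
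The next three propositions are proved in Sections~\ref{assemble sec}, \ref{replay sec}, and~\ref{most sec}.
Their constants $C$ do not depend on $\theta$.

\begin{proposition}\label{assemble}
$g(h(\cdot,0),h(\cdot,T))\le\sum_Pg(L_P)+C\mu(M)$, where the sum is over all cells of the given scale and offset.
\end{proposition}

\begin{proposition}\label{replay}
Every cell $P$ has $f(L_P)\le\mu(P)+C\mu(P\cap M)$.
\end{proposition}

\begin{proposition}\label{most}
Given $\ep\in(0,1)$, let $B(\xi,R)$ be the sum of $\|P\|$ over the cells that are not $\ep$-flat.
There are a scale $R_0$ and an integer $K$ such that, for every $\xi$, the average of $B(\xi,R)$ over $R=R_0/2,\ldots,R_0/2^K$ is at most $\theta$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{f=g}, given Propositions~\ref{assemble}, \ref{replay}, and~\ref{most}]
Consider a sequence of $\ep$-flat cells with $\ep\to0$, and dilate their lenses to width $1$.
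Along a subsequence, the lenses converge and so do the unit vectors $V/|V|$.
The limit lens is flat.
By Proposition~\ref{flat} and the continuity of $f$ and $g$, we can therefore choose $\ep$ so that
\[g(L_P)\le f(L_P)+\frac{\theta R^2}{T/\omega+1}\]
for every $\ep$-flat cell, of any scale and offset.

Take $R_0$ and $K$ from Proposition~\ref{most}.
At each scale, the average of $\mu(M)$ over all offsets is at most $6\theta T$.
Fix an offset for which the average of $\mu(M)$ over the $K$ scales is at most $6\theta T$.
One of these scales then has $\mu(M)+B(\xi,R)\le(6T+1)\theta$.
At that scale, Propositions~\ref{assemble} and~\ref{replay} give
\[g(h(\cdot,0),h(\cdot,T))\le\sum_P\mu(P)+\theta+C\mu(M)+CB(\xi,R)\le T+C(T+1)\theta.\]
Letting $\theta\to0$ and using the Lipschitz property of $g$, we obtain $g(\alpha,\beta)\le(1+C/p)c+C/p$.
Now let $p\to\infty$ and $c\to f(\alpha,\beta)$.
\end{proof}

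\subsection{Proof of Proposition~\ref{assemble}}\label{assemble sec}
At time $s$, form a path on $[0,1]$ by using $H_s$ for the current cell on each strip, and $h(\cdot,s)$ outside the strips.
The pieces fit together because $\psi$ vanishes at the ends of the strips.
At time $0$, this path is $h(\cdot,0)$.

Between consecutive times $s<s'$ at which cells begin or end, the path changes by $(1-\psi)(h(\cdot,s')-h(\cdot,s))$ on the strips, and it does not change elsewhere.
By \eqref{velocity} and Lemma~\ref{props}.\ref{bound}, the value of $g$ on this change is at most $C$ times the $\mu$-mass of the part of $M$ between $s$ and $s'$.
When a cell $P=J\times[t,t']$ ends, the path changes on $J$ from $H_{t'}$ to $h(\cdot,t')$.
By Lemma~\ref{props}.\ref{prolong}, the value of $g$ on this change is at most $g(L_P)$.
After the last cells end, the path is $h(\cdot,T)$.
The proposition follows by Lemma~\ref{props}.\ref{tri}.
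\qed

\subsection{Proof of Proposition~\ref{replay}}\label{replay sec}
Write $P=J\times[t,t']$ and $\mu'=\mu(P\cap M)$.
In the solution of size $m$, consider the moves made between times $t$ and $t'$, and the positions corresponding to $J$.
By averaging, among the gaps at distance between $2\theta Rm$ and $3\theta Rm$ from the left end of these positions, one is straddled by at most
\[C(\mu'+o(1))\,\frac m{\theta R}\]
of the moves.
Choose such a gap, and choose another in the same way at the right end.
The two gaps divide the positions into a \newword{core} and two \newword{reservoirs}.

Over the core, $H_{t'}=h(\cdot,t)$.
Thus we can choose a word on these positions that is $o(1)$-close to $H_{t'}$ and that agrees in the core with the word of the given solution at time $t$.
Starting from this word, we replay the moves.
A move inside the core is copied, and a move disjoint from the core is ignored.
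Before a move that straddles one of the chosen gaps, we use at most $C\theta Rm$ adjacent swaps in the neighboring reservoir to bring letters of the required colors into the window, and then we make the move.
In this way, the core always agrees with the given solution.

We check that the required colors are present.
Let $x_0$ be the left end of $J$ and let $x_1$ be the rescaled location of the left chosen gap.
The net flow of each color across that gap is the same as in the given solution.
Thus, at time $s$, the numbers of letters of each color in the left reservoir form the vector
\[m\bigl(h(x_1,s)-h(x_0,t')\bigr)+o(m).\]
Each coordinate of $h(x_1,s)-h(x_0,s)$ is at least $2\eta\theta R-o(1)$.
By \eqref{slow}, the reservoir holds at least $(\eta\theta R-o(1))m$ letters of each color, which exceeds $k$ for large $m$.
The right reservoir is treated in the same way.

We have made at most $(\mu(P)+o(1))m^2$ moves inside the core and at most $C(\mu'+o(1))m^2$ other moves.
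Over the core, the final path is within $o(1)$ of $h(\cdot,t')$.
Over the reservoirs, the initial path was within $C\mu'+o(1)$ of $h(\cdot,t')$ in $L^1$ by \eqref{velocity}, and the moves have changed it there by at most $C\mu'+o(1)$ in $L^1$.
By Lemma~\ref{crude}, another $(C\mu'+o(1))m^2$ adjacent swaps produce a word that is $o(1)$-close to $h(\cdot,t')$.
\qed

\subsection{Proof of Proposition~\ref{most}}\label{most sec}
We need a standard fact about the approximation of Lipschitz functions by affine functions, of the kind studied by Dorronsoro~\cite{Dor}.
We include its short proof.
Given a function $z$, call an interval $J$ \newword{bent} if, somewhere on $J$, the function differs from its chord over $J$ by more than $\ep|J|/2$.

\begin{lemma}\label{bent}
If $z$ is a $1$-Lipschitz map from an interval $J_0$ to $\reals^q$, then the bent dyadic subintervals of $J_0$, of all generations together, have total length at most $C_\ep|J_0|$, where $C_\ep$ depends only on $\ep$.
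\end{lemma}
\begin{proof}
Let $D_j$ be obtained by averaging $z'$ over each dyadic interval of generation~$j$, and choose $r$ with $2^{-r}\le\ep/8$.
Suppose $J$ is bent and has generation $j$.
The difference between $z$ and its chord is $2$-Lipschitz, so it is at least $\ep|J|/4$ at an endpoint of some subinterval of generation $j+r$.
Hence $\int_J|D_{j+r}-D_j|\ge\ep|J|/4$, and so $\int_J|D_{j+r}-D_j|^2\ge\ep^2|J|/16$.
The differences $D_{j+1}-D_j$ are orthogonal in $L^2$, so $\sum_j\int_{J_0}|D_{j+r}-D_j|^2\le r|J_0|$.
Thus we can take $C_\ep=16r/\ep^2$.
\end{proof}

We now prove the proposition.
Fix $K$ for the moment, and choose $\sigma\in(0,1/K]$ with $2\sqrt\sigma\le\ep2^{-K-1}$.
Call the cells of scale $R_0$ \newword{epochs}, and reserve the word ``cell'' for the $K$ smaller scales.
For an epoch $E$, let $\osc(E)$ be the infimum of $\int_E|\phi-V|\,d\mu$ over all directions $V$.

The sum of $\osc(E)$ over all epochs tends to $0$ as $R_0\to0$, uniformly in $\xi$.
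To see this, approximate $\phi$ in $L^1(\mu)$ by a continuous function with coordinate sum zero.
For small $\tau>0$ and small $R_0$, that function is nearly constant on every epoch of duration at most $\tau$.
There are at most $T/(\tau R_0)$ longer epochs, and their total mass is at most $TR_0/\tau$.

Call $E$ \newword{good} if $\osc(E)<\sigma R_0^2$, and \newword{bad} otherwise.
A bad epoch has $\mu(E)\le\osc(E)/\sigma$, so the total mass of the bad epochs tends to $0$ with $R_0$.
We bound the sum of $\|P\|$ over the cells of all $K$ scales that are not $\ep$-flat, in three cases.

\smallskip

\noindent\textbf{Case 1.}
$P$ is not contained in an epoch.
Then either $P$ has mass zero or $P$ crosses the top edge of an epoch.
Each top edge is crossed by at most $R_0/R$ cells of scale $R$, each having $\|P\|\le CR^2$.
Summing over the scales, we get at most $CR_0^2$ for each epoch.

\smallskip

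\noindent\textbf{Case 2.}
$P$ is contained in a bad epoch.
These cells contribute at most $CK$ times the total mass of the bad epochs.

\smallskip

\noindent\textbf{Case 3.}
$P$ is contained in a good epoch $E=J_0\times[t_0,t_1]$.
Choose a direction $V$ with $\int_E|\phi-V|\,d\mu<\sigma R_0^2$.
In \eqref{velocity}, write $\phi=V+(\phi-V)$ and take the absolutely continuous parts of the two resulting measures on $J_0$.
For $t_0\le t\le t'\le t_1$, we obtain
\begin{equation}\label{split}
h(\cdot,t')-h(\cdot,t)=yV+e,\quad\text{with }y\ge0\text{ and }\int_J|e|\le\int_{J\times[t,t']}|\phi-V|\,d\mu
\end{equation}
for all intervals $J\subseteq J_0$.
The functions $y$ and $e$ are additive in the time interval.

The distance from $h(x,t')-h(x,t)$ to the ray $\reals_{\ge0}V$ is a $2$-Lipschitz function of~$x$.
By \eqref{split} and \eqref{sup}, it is at most $2\sqrt\sigma R_0$, which is at most $\ep R/2$ for each of the $K$ scales.
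Let $z$ be the projection of $h(\cdot,t_0)$ to $V^\perp$.
The same bound shows that the projection of $h(\cdot,t)$ is within $\ep R/2$ of $z$ throughout the epoch.
Therefore a cell in $E$ is $\ep$-flat unless its strip is bent for $z$.

By \eqref{split} and additivity, the sum of $\|P\|$ over the cells in $E$ above one strip $J$ is at most
\[\int_J|h(x,t_1)-h(x,t_0)|\,dx+2\int_{J\times[t_0,t_1]}|\phi-V|\,d\mu.\]
The first term is at most $R_0|J|$ by \eqref{slow}.
Summing over the bent strips of all $K$ scales and applying Lemma~\ref{bent}, we get at most $C_\ep R_0^2+2K\sigma R_0^2\le(C_\ep+2)R_0^2$ for each good epoch.

\smallskip

There are at most $(T/\omega+1)R_0^{-2}$ epochs.
Combining the three cases and dividing by $K$, we see that the average of $B(\xi,R)$ is at most
\[\frac{(C+C_\ep)(T/\omega+1)}K+C\cdot(\text{the total mass of the bad epochs}).\]
Choose $K$ to make the first term at most $\theta/2$, and then choose $R_0$ to make the second term at most $\theta/2$.
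\qed

\end{document}
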